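\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cran}{\overline{\operatorname{ran}}\,}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\minimatrix}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem*{Question}{Question}

\allowdisplaybreaks
\begin{document}

\title{Almost Complex Symmetric Partial Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta(T)$ be the distance from an operator $T$ to the set of complex
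symmetric operators. Garcia and Wogen proved that a partial isometry $T$ is
complex symmetric exactly when its compression $A$ to its initial space is.
We show that
$\frac12\delta(A)\leq\delta(T)\leq\sqrt{\delta(A)/2}+\delta(A)$.
The lower bound is attained for every value of $\delta(A)$. The exponent and
the constant in the leading term of the upper bound are optimal, already in
dimension five. We also extend the Garcia--Wogen criterion to all bounded
operators, with optimal stability exponents in both directions.
\end{abstract}

\maketitle

\section{Introduction}

In this note we determine how the distance from a partial isometry to the
complex symmetric operators is governed by its compression to its initial
space. The classification of complex symmetric partial isometries in
\cite{GW} thereby becomes the limiting case of a sharp two-sided estimate.
We also show what replaces that classification for operators which are not
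partial isometries.

We begin with the terminology. Hilbert spaces are complex and separable unless
we say otherwise, and $B(\h)$ is the algebra of bounded linear operators on
$\h$.

\begin{Definition}
A conjugate-linear isometry $C$ of $\h$ with $C^2=I$ is called a
\emph{conjugation}. An operator $T\in B(\h)$ with $T=CT^*C$ is
\emph{$C$-symmetric}, and $T$ is \emph{complex symmetric} if this holds for
some $C$.
\end{Definition}

\begin{Definition}
For $T\in B(\h)$, let $\delta(T)$ be the distance, in the operator norm, from
$T$ to the set of all complex symmetric operators on $\h$.
\end{Definition}

The operator $\frac12(T+CT^*C)$ is $C$-symmetric, and
$\norm{T-CT^*C}\leq 2\norm{T-T_0}$ for every $C$-symmetric $T_0$. Hence
\begin{equation}\label{eq-Delta}
 \delta(T)=\tfrac12\inf_C\norm{T-CT^*C}=\tfrac12\inf_C\norm{CT-T^*C},
\end{equation}
where $C$ runs over the conjugations on $\h$.

Let $T$ be a partial isometry, let $P=T^*T$ be the projection onto its initial
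space $\h_1=(\ker T)^\perp$, and let
\[
 A=PT|_{\h_1}\in B(\h_1)
\]
be the compression of $T$ to $\h_1$. Our starting point is the main theorem of
Garcia and Wogen \cite[Thm.~2]{GW}.

\begin{Theorem}[Garcia--Wogen]\label{TheoremGW}
The partial isometry $T$ is complex symmetric if and only if $A$ is.
\end{Theorem}

The same paper asked whether the complex symmetric operators form a norm
closed set. They do not \cite{ZLJ,GPo}, so Theorem~\ref{TheoremGW} does not
even decide when $\delta(T)=0$. Following work of Guo, Ji, and Zhu \cite{GJZ},
Zhu \cite{Zhu} proved that $\delta(T)=0$ if and only if $T$ is approximately
unitarily equivalent to a complex symmetric operator, and he described the
partial isometries with this property. That is the closest earlier work known
to us. It rests on the representation theory of $C^*(T)$ and concerns the
vanishing of $\delta$ rather than its size.

One cannot estimate $\delta(T)$ simply by applying Theorem~\ref{TheoremGW} to
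a complex symmetric contraction $A_0$ near $A$. The rank of $I-A_0^*A_0$ may
exceed $\dim\ker T$, and then no partial isometry on $\h$ with initial space
$\h_1$ has compression $A_0$. Our main result nevertheless needs no assumption
on dimensions.

\begin{Theorem}\label{TheoremMain}
If $T\in B(\h)$ is a partial isometry and $A$ is its compression to its
initial space, then
\begin{equation}\label{eq-Main}
 \frac{\delta(A)}{2}\;\leq\;\delta(T)\;\leq\;
 \sqrt{\frac{\delta(A)}{2}}+\delta(A).
\end{equation}
\end{Theorem}

The proof is given in Section~\ref{SectionProof}. It passes explicitly between
conjugations on $\h_1$ and conjugations on $\h$, and it uses neither
Theorem~\ref{TheoremGW} nor \cite{Zhu}. In particular, it shows by elementary
means that $T$ is a norm limit of complex symmetric operators if and only if
$A$ is. In view of \cite{Zhu}, we claim no novelty for this qualitative
consequence. Both sides of \eqref{eq-Main} are sharp in the following sense.

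\begin{Corollary}\label{CorollarySharp}
As $T$ ranges over all partial isometries,
\begin{align*}
 \min\{\delta(T):\delta(A)=a\}&=a/2 &&\text{for every $0\leq a\leq 1$},\\
 \sup\{\delta(T):\delta(A)\leq a\}&=\sqrt{a/2}+O(a) &&\text{as $a\to0$}.
\end{align*}
The second formula remains true if only partial isometries on $\C^5$ are
allowed.
\end{Corollary}

\begin{proof}
Combine Theorem~\ref{TheoremMain} with Example~\ref{ExampleLower}, and with
Example~\ref{ExampleUpper} for $\sigma=\sqrt a$.
\end{proof}

No smaller dimension will do, since all partial isometries on $\C^n$ are
complex symmetric for $n\leq4$ \cite[Cor.~2]{GW}.

Our last result removes the hypothesis that $T$ is a partial isometry. Let
$T=U|T|$ be the polar decomposition of an arbitrary $T\in B(\h)$, and let
$\widetilde T=|T|^{1/2}U|T|^{1/2}$ be its Aluthge transform. Garcia
\cite[Thm.~1]{Garcia} showed that $\widetilde T$ is complex symmetric whenever
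$T$ is. The converse is false \cite[Sect.~4]{Benhida}, but it becomes true if
one keeps track of $|T|$ as well. Put
\[
 \eta(T)=\tfrac12\inf_K\Big(\big\|\,|T|-K|T|K\,\big\|
   +\big\|\widetilde T-K(\widetilde T)^*K\big\|\Big),
\]
where $K$ runs over the conjugations on $\h$.

\begin{Theorem}\label{TheoremGeneral}
An operator $T\in B(\h)$ is complex symmetric if and only if $|T|$ and
$\widetilde T$ are $K$-symmetric for one and the same conjugation $K$.
Moreover, every $T\in B(\h)$ satisfies
\begin{equation}\label{eq-General}
 \delta(T)\leq 2\sqrt{\norm{T}\,\eta(T)},\qquad
 \eta(T)\leq 8\sqrt{\norm{T}\,\delta(T)}.
\end{equation}
In neither inequality can the exponent $\frac12$ be increased, even when
$\norm T=1$.
\end{Theorem}

For a partial isometry we have $|T|=I\oplus0$ and $\widetilde T=A\oplus0$ on
$\h_1\oplus\ker T$. A conjugation commutes with $I\oplus0$ precisely when it
is a direct sum of conjugations. Thus the first assertion reduces to
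Theorem~\ref{TheoremGW} in this case, and also $\eta(T)\leq\delta(A)$. We
prove Theorem~\ref{TheoremGeneral} in Section~\ref{SectionGeneral}, apart from
its last sentence, which is Example~\ref{ExampleGeneral}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partial isometries and the sharpness of the estimates}

Let $S$ be the unilateral shift on $l^2(\N)$. We shall use the fact that
\begin{equation}\label{eq-Isometry}
 \delta(rV)=r\qquad\text{for every nonunitary isometry $V$ and every $r\geq0$.}
\end{equation}
Indeed, $\delta(rV)\leq\norm{rV}=r$. If $\norm{X-rV}<r$, then $V^*X$ is
invertible while $V^*$ is not, so $X$ is injective with closed, proper range.
Such an $X$ is not complex symmetric, because $X=CX^*C$ would force
$C\ker X=\ker X^*$.

The first example shows that the lower bound in \eqref{eq-Main} is attained.

\begin{Example}\label{ExampleLower}
Let $0\leq a\leq1$ and $b=\sqrt{1-a^2}$, and let $J$ be entrywise complex
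conjugation on $l^2(\N)$. On $l^2(\N)\oplus l^2(\N)$ put
\[
 T=\minimatrix{aS}{0}{bI}{0},\qquad C=\minimatrix{0}{J}{J}{0}.
\]
Then $T$ is a partial isometry with $A=aS$, so $\delta(A)=a$ by
\eqref{eq-Isometry}. Since $T-CT^*C=aS\oplus(-aS^*)$, we get
$\delta(T)\leq a/2$ from \eqref{eq-Delta}. By Theorem~\ref{TheoremMain},
$\delta(T)=a/2$.
\end{Example}

The next example does the same, asymptotically, for the upper bound.

\begin{Example}\label{ExampleUpper}
Let $e_1,\dots,e_5$ be the standard basis of $\C^5$, let $\sigma>0$ be small,
and put $\kappa=\sqrt{1-\sigma^2}$. Define $T=T_\sigma$ by
\[
 Te_1=e_2,\quad Te_2=\kappa e_3+\sigma e_5,\quad Te_3=\kappa e_4,\quad
 Te_4=0,\quad Te_5=-\sigma e_4 .
\]
This is a partial isometry whose initial space has the orthonormal basis
$e_1$, $e_2$, $\kappa e_3-\sigma e_5$. In that basis, $A$ is the nilpotent
weighted shift with weights $1$ and $1-2\sigma^2$. Replacing both weights by
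$1-\sigma^2$ gives a multiple of a Jordan block, which is complex symmetric.
Hence $\delta(A)\leq\sigma^2$. We claim that
\begin{equation}\label{eq-Five}
 \delta(T_\sigma)\geq\frac{\sigma}{\sqrt2}-O(\sigma^2)
 \qquad\text{as $\sigma\to0$.}
\end{equation}

Choose $C$ attaining the infimum in \eqref{eq-Delta}, and let
$s=\norm{CT-T^*C}=2\delta(T)$. Theorem~\ref{TheoremMain} gives $s=O(\sigma)$.
The matrix $c_{jk}=\inner{e_j,Ce_k}$ is symmetric and unitary, and the matrix
$\beta_{jk}=\inner{Te_j,Ce_k}-\inner{e_j,CTe_k}$ has norm $s$. We have
\begin{align*}
 \beta_{14}&=c_{24}, & \beta_{12}&=c_{22}-\kappa c_{13}-\sigma c_{15},\\
 \beta_{24}&=\kappa c_{34}+\sigma c_{45}, &
   \beta_{23}&=\kappa c_{33}+\sigma c_{35}-\kappa c_{24},\\
 \beta_{34}&=\kappa c_{44}, & \beta_{51}&=-\sigma c_{14}-c_{25},\\
 \beta_{53}&=-\sigma c_{34}-\kappa c_{45}, &
   \beta_{52}&=-\sigma c_{24}-\kappa c_{35}-\sigma c_{55}.
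\end{align*}
By the four equations on the left, $c_{24},c_{34},c_{44},c_{45}$ are
$O(\sigma)$. Unitarity then gives $|c_{14}|=1-O(\sigma^2)$, so the other
entries of the first row are $O(\sigma)$. By the four equations on the right,
$c_{22},c_{33},c_{25},c_{35}$ are $O(\sigma)$ too. Consequently $|c_{23}|$ and
$|c_{55}|$ are $1-O(\sigma^2)$.

Multiplying $C$ by a unimodular constant does not change $s$, so we may assume
that $c_{23}>0$. Since $\beta_{13}=c_{23}-\kappa c_{14}$, it follows that
$c_{14}=1+O(\sigma)$. Write $z=c_{25}$. The orthogonality of the second and
fifth rows gives $c_{35}=-c_{55}\overline z+O(\sigma^2)$. Therefore
\[
 \beta_{51}=-(z+\sigma)+O(\sigma^2),\qquad
 \beta_{52}=c_{55}(\overline z-\sigma)+O(\sigma^2).
\]
Since $|z+\sigma|^2+|z-\sigma|^2\geq2\sigma^2$, we obtain
\[
 s\geq\big(|\beta_{51}|^2+|\beta_{52}|^2\big)^{1/2}
 \geq\sqrt2\,\sigma-O(\sigma^2),
\]
which is \eqref{eq-Five}.
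\end{Example}

For general operators, a square root is needed in both directions.

\begin{Example}\label{ExampleGeneral}
The partial isometries $T_\sigma$ satisfy $\eta(T_\sigma)\leq\sigma^2$. By
\eqref{eq-Five}, the first exponent in \eqref{eq-General} is optimal. For the
second, let $0<\varepsilon<1$ and consider
\[
 T=\minimatrix{0}{I}{\varepsilon S}{0},\qquad\text{so that}\qquad
 U=\minimatrix{0}{I}{S}{0},\quad |T|=\minimatrix{\varepsilon I}{0}{0}{I}.
\]
Deleting the entry $\varepsilon S$ leaves a $C$-symmetric operator, with $C$
as in Example~\ref{ExampleLower}. Thus $\delta(T)\leq\varepsilon$. However,
$\widetilde T=\sqrt\varepsilon\,U$, and \eqref{eq-Isometry} gives
$\eta(T)\geq\delta(\widetilde T)=\sqrt\varepsilon$.
\end{Example}

The last term in \eqref{eq-Main} cannot be omitted in general: for $T=S$ we
have $\delta(T)=\delta(A)=1$. We have not determined the exact value of the
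supremum in Corollary~\ref{CorollarySharp}, and we leave the following
question about this lower-order term open.

\begin{Question}
Is $\delta(T)\leq\sqrt{\delta(A)/2}$ whenever $\dim\ker T=\dim\ker T^*$?
\end{Question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{TheoremMain}}\label{SectionProof}

We shall add linear operators to conjugate-linear ones. For this purpose we
regard each Hilbert space as a real Hilbert space with inner product
$(x,y)=\operatorname{Re}\inner{x,y}$. Adjoints, orthogonality, and positivity
now refer to this inner product. Adjoints of linear operators are unchanged,
and conjugations are self-adjoint. Thus $T$ is $C$-symmetric if and only if
$CT$ is self-adjoint, or equivalently, $TC$ is self-adjoint. The spectral
theorem and the standard operator inequalities hold on real Hilbert spaces by
complexification.

We need two lemmas. The first is a form of the refined polar decomposition of
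Garcia and Putinar \cite[Thm.~2]{GP}.

\begin{Lemma}\label{LemmaSign}
If $L$ is a bounded, conjugate-linear, self-adjoint operator, then $L=C|L|$
for some conjugation $C$ which commutes with $L$.
\end{Lemma}

\begin{proof}
The operator $|L|=(L^2)^{1/2}$ is linear, and $\ker L$ is a complex subspace.
On $(\ker L)^\perp$, the operator $\sgn L$ is an isometric involution. It
sends $|L|x$ to $Lx$, so it is conjugate-linear. Let $C$ be its direct sum
with any conjugation on $\ker L$.
\end{proof}

The second lemma produces a conjugation which nearly interchanges two given
maps. The idea is to interchange them exactly on a larger space, compress back
to $\h$, and take the sign of the compression. Because of the last step, no
comparison of dimensions is ever needed.

\begin{Lemma}\label{LemmaKey}
Let $V_0,V_1:\E\to\h$ be bounded maps between Hilbert spaces, with $V_0$
linear and $V_1$ conjugate-linear. Suppose that
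\[
 \norm{(V_0-V_1)^*(V_0+V_1)}\leq 2a .
\]
Then there is a conjugation $C$ on $\h$ such that
\begin{equation}\label{eq-Key1}
 \norm{CV_1-V_0}\leq2\sqrt a .
\end{equation}
If $V_0$ and $V_1$ are isometries and $a\leq1$, then $C$ can be chosen so that
also
\begin{align}
 \norm{CV_1-V_0}&\leq\sqrt{2a}+a,\label{eq-Key2}\\
 \norm{V_0^*CV_1-V_1^*CV_0}&\leq2a.\label{eq-Key3}
\end{align}
\end{Lemma}

\begin{proof}
Put
\[
 W_\pm=V_0\pm V_1,\qquad G_\pm=\tfrac12W_\pm^*W_\pm,\qquad
 Y=\tfrac12W_-^*W_+ ,
\]
so that $\norm Y\leq a$. Multiplication by $i$ is an orthogonal operator, and
$i^{-1}W_\pm i=W_\mp$. Hence the map $X\mapsto i^{-1}Xi$ interchanges the
subscripts $+$ and $-$. It sends each of the two self-adjoint operators called
$L$ below to $-L$, which means that they are conjugate-linear.

Suppose first that $a=0$, and apply Lemma~\ref{LemmaSign} to
$L=W_+W_+^*-W_-W_-^*$. The ranges of $W_+$ and $W_-$ are orthogonal, so
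$W_\pm W_\pm^*$ are the positive and negative parts of $L$. Thus
$CW_\pm=\pm W_\pm$. This gives $CV_1=V_0$, and all three estimates follow.

Now let $a>0$. Define
\[
 R_\pm=(G_\pm+aI)^{-1},\qquad L=\tfrac12\big(W_+R_+W_+^*-W_-R_-W_-^*\big),
\]
and write $L=C|L|$ as in Lemma~\ref{LemmaSign}. The operators
$P_\pm=\frac12(I\pm C)$ are complementary real-linear orthogonal projections
commuting with $L$, and
\[
 \Delta:=CV_1-V_0=-P_-W_+-P_+W_- .
\]
Since $L=\pm|L|$ on $\ran P_\pm$, we have $P_\mp\leq(I\mp L)^2$. Therefore
\begin{equation}\label{eq-Split}
 \norm{\Delta y}^2\leq\norm{(I-L)W_+y}^2+\norm{(I+L)W_-y}^2
 \qquad(y\in\E).
\end{equation}

As $\norm Y\leq a$, the operator
\[
 2\minimatrix{aI}{-Y^*}{-Y}{aI}
\]
on $\E\oplus\E$ is positive. The columns $U_+,U_-:\E\to\E\oplus\E$ of its
square root satisfy $U_\pm^*U_\pm=2aI$ and $U_-^*U_+=-2Y$. The maps
$\widehat W_\pm y=W_\pm y\oplus U_\pm y$ into $\h\oplus(\E\oplus\E)$ therefore
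satisfy $\widehat W_-^*\widehat W_+=0$ and
$\widehat W_\pm^*\widehat W_\pm=2R_\pm^{-1}$. It follows that
\[
 Q=\tfrac12\widehat W_+R_+\widehat W_+^*-\tfrac12\widehat W_-R_-\widehat W_-^*
\]
is the difference of the projections onto their mutually orthogonal ranges. In
particular, $\norm Q\leq1$ and $Q\widehat W_\pm=\pm\widehat W_\pm$. The first
row of $Q$ has the form $(L\;\;B)$, so
\begin{equation}\label{eq-Row}
 L^2+BB^*\leq I,\qquad LW_\pm+BU_\pm=\pm W_\pm .
\end{equation}
Hence $\norm{(I\mp L)W_\pm}=\norm{BU_\pm}\leq\sqrt{2a}$, and \eqref{eq-Split}
gives \eqref{eq-Key1}.

For the rest of the proof, $V_0$ and $V_1$ are isometries and $0<a\leq1$. Then
\begin{equation}\label{eq-Iso}
 G_++G_-=2I,\qquad Y^*=-Y .
\end{equation}
Using $I-R_\pm G_\pm=aR_\pm$, we compute from the definition of $L$ that
\begin{equation}\label{eq-Explicit}
\begin{aligned}
 (I-L)W_+&=aW_+R_++W_-R_-Y,\\
 (I+L)W_-&=aW_-R_--W_+R_+Y.
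\end{aligned}
\end{equation}
Let $g(u)=2u/(u+a)^2$ for $u\geq0$, so that
$(W_\pm R_\pm)^*(W_\pm R_\pm)=g(G_\pm)$. The function $g$ is bounded by
$1/(2a)$ and decreases on $[a,\infty)$. If $0\leq u\leq2$, then one of $u$ and
$2-u$ is at least $1$. So \eqref{eq-Iso} and the spectral theorem give
\[
 \norm{W_+R_+z}^2+\norm{W_-R_-z}^2
 \leq\Big(\frac1{2a}+\frac{2}{(1+a)^2}\Big)\norm z^2\qquad(z\in\E).
\]
Insert \eqref{eq-Explicit} into \eqref{eq-Split}, use
$\norm{v+w}^2\leq2\norm v^2+2\norm w^2$, and apply the last inequality to
$z=ay$ and to $z=Yy$. Since $(1+a)^2\geq1+2a\geq2\sqrt{2a}$, the result is
\[
 \norm\Delta^2\leq2a+\frac{8a^2}{(1+a)^2}\leq2a+2a\sqrt{2a}
 \leq\big(\sqrt{2a}+a\big)^2 .
\]
This proves \eqref{eq-Key2}.

To prove \eqref{eq-Key3}, let $D=(I-L^2)^{1/2}$. Since $BB^*\leq D^2$, we can
write $B=D\Theta$ for a contraction $\Theta$ with range in $\cran D$. (This is
Douglas' factorization \cite{Douglas}: set $\Theta^*Dx=B^*x$, and
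$\Theta^*=0$ on $\ker D$.) Let $U_0=\frac12(U_++U_-)$ and
$U_1=\frac12(U_+-U_-)$. Because $Y^*=-Y$, we have $U_0^*U_0=U_1^*U_1=aI$. Thus
\[
 E_0=C\Theta U_0\qquad\text{and}\qquad E_1=\Theta U_1
\]
have norm at most $\sqrt a$. Both have range in $\cran D$, since $C$ commutes
with $D$.

By \eqref{eq-Row}, $V_1=LV_0+BU_0$ and $V_0=LV_1+BU_1$. Equivalently,
\begin{equation}\label{eq-Pair}
 CV_1=|L|V_0+DE_0,\qquad V_0=|L|CV_1+DE_1 .
\end{equation}
Substituting the first equation into the second gives
$D^2V_0=D(|L|E_0+E_1)$. As $D$ is injective on $\cran D$, we get
$DV_0=|L|E_0+E_1$. The first equation in \eqref{eq-Pair} now yields
\[
 V_0^*CV_1=V_0^*|L|V_0+E_0^*|L|E_0+E_1^*E_0 .
\]
The first two terms on the right are self-adjoint, and the third has norm at
most $a$. This proves \eqref{eq-Key3}.
\end{proof}

We turn to the theorem. Let $T$ be a partial isometry and let $V_0:\h_1\to\h$
be the inclusion of its initial space, so that $A=V_0^*TV_0$ and
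$T=TV_0V_0^*$.
\medskip

\noindent\emph{The upper bound.}
Let $K$ be any conjugation on $\h_1$, and put $a=\frac12\norm{A-KA^*K}\leq1$.
The map $V_1=TV_0K$ is a conjugate-linear isometry, and
\[
 T=V_1KV_0^*,\qquad (V_0-V_1)^*(V_0+V_1)=AK-KA^* .
\]
The last operator has norm $2a$. Let $C$ be the conjugation supplied by
Lemma~\ref{LemmaKey}, and put $\Delta=CV_1-V_0$ and
$\Sigma=\frac12(CV_1+V_0)$. Then
\[
 \norm\Delta\leq\sqrt{2a}+a,\qquad\norm\Sigma\leq1,\qquad
 \norm{\Sigma^*\Delta}=\tfrac12\norm{V_0^*CV_1-V_1^*CV_0}\leq a .
\]
Fix $t>\sqrt{2a}+a$, and let $\Phi:\h_1\oplus\h_1\to\h$ be the row
$(t^{-1/2}\Delta\;\;\;t^{1/2}\Sigma)$. We have
\begin{align*}
 CT-T^*C&=(CV_1)KV_0^*-V_0K(CV_1)^*\\
 &=\Delta K\Sigma^*-\Sigma K\Delta^*
 =\Phi\minimatrix{0}{K}{-K}{0}\Phi^* .
\end{align*}
The middle factor is an isometry. Estimating the diagonal and off-diagonal
parts of $\Phi^*\Phi$ separately, we find that
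\[
 \norm{CT-T^*C}\leq\norm{\Phi^*\Phi}
 =\left\|\minimatrix{t^{-1}\Delta^*\Delta}{\Delta^*\Sigma}
   {\Sigma^*\Delta}{t\,\Sigma^*\Sigma}\right\|\leq t+a .
\]
Letting $t$ decrease to $\sqrt{2a}+a$ gives $\delta(T)\leq\sqrt{a/2}+a$, by
\eqref{eq-Delta}. The infimum over $K$ is the upper bound in \eqref{eq-Main}.
\medskip

\noindent\emph{The lower bound.}
Let $C$ be any conjugation on $\h$, and put $G=CT$ and $s=\norm{G-G^*}$. By
\eqref{eq-Delta}, we must show that $\delta(A)\leq s$. Since
$\delta(A)\leq\norm A\leq1$, we may assume that $s<1$. Let $c=\sqrt{1-s^2}$,
and define conjugate-linear operators on $\h_1$ by
\[
 M=V_0^*GV_0,\qquad X=\tfrac12(M+M^*),\qquad Z=\tfrac12(M-M^*).
\]
By Lemma~\ref{LemmaSign}, $X=K|X|$ for a conjugation $K$ on $\h_1$ commuting
with $X$. Let
\[
 F=\tfrac12(KM+M^*K).
\]
Suppose we know that $F\geq cI$. The operator $G$ is isometric on $\h_1$, and
$(Gx,Kx)=(KMx,x)=(Fx,x)$ for $x\in\h_1$. Hence
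\[
 \norm{Gx-cKx}^2=(1+c^2)\norm x^2-2c(Fx,x)\leq s^2\norm x^2 .
\]
The operator $A_0=c\,V_0^*CV_0K$ is linear, and it is $K$-symmetric because
$A_0K$ is self-adjoint. Therefore
\[
 \delta(A)\leq\norm{A-A_0}=\norm{V_0^*C(GV_0-cV_0K)}\leq s,
\]
as required. It remains to prove that $F\geq cI$, which we do in two steps.
\medskip

\noindent\textbf{Claim}: For every $x\in\h_1$,
\begin{equation}\label{eq-Below}
 \min\big\{\norm{Mx}^2,\norm{M^*x}^2\big\}\geq c^2\norm x^2+4\norm{Zx}^2 .
\end{equation}

\begin{proof}[Proof of Claim]
We have $G^*G=P$, $G=GP$, $PGx=Mx$, and $G^*x=M^*x$. Splitting $(G-G^*)x$ into
its components in $\ker T$ and $\h_1$ gives
\[
 s^2\norm x^2\geq\norm{(G-G^*)x}^2=\norm x^2-\norm{Mx}^2+4\norm{Zx}^2 .
\]
This is the estimate for $M$. Next, $(G-G^*)Gx=GMx-x$, so
\begin{align*}
 s^2\norm x^2\geq\norm{GMx-x}^2
 &=\norm{Mx}^2-2(Mx,M^*x)+\norm x^2\\
 &=\norm x^2-\norm{M^*x}^2+4\norm{Zx}^2 .
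\end{align*}
This is the estimate for $M^*$.
\end{proof}

\noindent\textbf{Claim}: $F\geq cI$.

\begin{proof}[Proof of Claim]
We first show that $F\geq0$. By \eqref{eq-Below},
$\norm{Xx}\geq\norm{Mx}-\norm{Zx}\geq\norm{Zx}$. Since $Z^*=-Z$ and the square
root is operator monotone, $|Z^*|=|Z|\leq|X|$. The mixed Schwarz inequality
and the fact that $K$ commutes with $|X|$ give
\[
 |(Zx,Kx)|^2\leq(|Z|x,x)\,(|Z^*|Kx,Kx)\leq(|X|x,x)^2 .
\]
Thus $(Fx,x)=(|X|x,x)+(Zx,Kx)\geq0$.

Now let $N=\frac12(KM-M^*K)=\frac12(KZ+ZK)$. By the parallelogram law and
\eqref{eq-Below},
\begin{align*}
 2\norm{Fx}^2+2\norm{Nx}^2
 &=\norm{Mx}^2+\norm{M^*Kx}^2\\
 &\geq2c^2\norm x^2+4\norm{Zx}^2+4\norm{ZKx}^2\\
 &\geq2c^2\norm x^2+2\norm{Nx}^2 .
\end{align*}
Hence $F^2\geq c^2I$. Since $F\geq0$, it follows that $F\geq cI$.
\end{proof}

This completes the proof of Theorem~\ref{TheoremMain}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
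\section{Proof of Theorem \ref{TheoremGeneral}}\label{SectionGeneral}

Apart from the value of the constant, the following lemma is a special case of
the theorem of Aleksandrov and Peller \cite{AP} that H\"older functions are
operator H\"older. We include a direct proof.

\begin{Lemma}\label{LemmaHolder}
If $T=U|T|$ and $T_0=U_0|T_0|$ are polar decompositions and
$d=\norm{T-T_0}$, then
\[
 \big\||T|^{1/2}-|T_0|^{1/2}\big\|\leq2\sqrt d,\qquad
 \big\|U|T|^{1/2}-U_0|T_0|^{1/2}\big\|\leq2\sqrt d .
\]
\end{Lemma}

\begin{proof}
For real $t$ let $f_0(t)=|t|^{1/2}$ and $f_1(t)=|t|^{1/2}\sgn t$. Then
\[
 f_0(t)+if_1(t)=\frac{\sqrt2}{\pi}\int_0^\infty r_y(t)\,\frac{dy}{\sqrt y},
 \qquad r_y(t)=\frac{t}{t-iy}=1+\frac{iy}{t-iy}.
\]
Consider the self-adjoint operators
\[
 H=\minimatrix{0}{T^*}{T}{0},\qquad H_0=\minimatrix{0}{T_0^*}{T_0}{0}.
\]
The identity $|r_y(t)-\frac12|=\frac12$ and the resolvent identity give
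$\norm{r_y(H)-r_y(H_0)}\leq\min\{1,d/y\}$. Integrating and taking real and
imaginary parts, we obtain
\[
 \norm{f_j(H)-f_j(H_0)}\leq\frac{4\sqrt2}{\pi}\sqrt d\leq2\sqrt d
 \qquad(j=0,1).
\]
The upper left entry of $f_0(H)$ is $|T|^{1/2}$, and the lower left entry of
$f_1(H)$ is $U|T|^{1/2}$. The same holds for $H_0$ and $T_0$, so the lemma
follows.
\end{proof}

\noindent$(\Leftarrow)$
Let $K$ be any conjugation on $\h$, and put
\[
 2a=\big\|\,|T|-K|T|K\,\big\|+\big\|\widetilde T-K(\widetilde T)^*K\big\| .
\]
With $V_0=|T|^{1/2}$ and $V_1=U|T|^{1/2}K$, we have $T=V_1KV_0^*$ and
\[
 (V_0-V_1)^*(V_0+V_1)=|T|-K|T|K+\widetilde TK-K(\widetilde T)^* .
\]
This operator has norm at most $2a$, so Lemma~\ref{LemmaKey} gives a
conjugation $C$ with $\norm{CV_1-V_0}\leq2\sqrt a$. The linear operator
$T_0=CV_0KV_0^*$ is $C$-symmetric, and
\[
 \norm{T-T_0}=\norm{(CV_1-V_0)KV_0^*}\leq2\sqrt{a\norm T}.
\]
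If $|T|$ and $\widetilde T$ are $K$-symmetric, then $a=0$ and $T=T_0$ is
complex symmetric. In general, the infimum over $K$ gives the first inequality
in \eqref{eq-General}.
\medskip

\noindent$(\Rightarrow)$
The exact part of this implication follows the idea of \cite{Garcia}. Let $C$
be any conjugation on $\h$, let $T_0=\frac12(T+CT^*C)$, and put
$d=\norm{T-T_0}$. The operator $CT_0$ is conjugate-linear and self-adjoint,
with modulus $|T_0|$. By Lemma~\ref{LemmaSign}, $T_0=CK|T_0|$ for a
conjugation $K$ commuting with $|T_0|$. The partial isometry in the polar
decomposition of $T_0$ agrees with $CK$ on $\cran|T_0|$, so
\[
 \widetilde{T_0}K=|T_0|^{1/2}CK|T_0|^{1/2}K=|T_0|^{1/2}C|T_0|^{1/2}
\]
is self-adjoint. Thus $|T_0|$ and $\widetilde{T_0}$ are both $K$-symmetric. If
$T$ is $C$-symmetric, then $T_0=T$, and the equivalence is proved.

In general, $\norm{T_0}\leq\norm T$. Write $|T|=|T|^{1/2}\cdot|T|^{1/2}$ and
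$\widetilde T=|T|^{1/2}\cdot U|T|^{1/2}$, and likewise for $T_0$. Applying
Lemma~\ref{LemmaHolder} to each factor, we obtain
\[
 \eta(T)\leq\big\|\,|T|-|T_0|\,\big\|+\big\|\widetilde T-\widetilde{T_0}\big\|
 \leq8\sqrt{d\norm T}.
\]
By \eqref{eq-Delta}, the infimum of $d$ over all $C$ is $\delta(T)$. This
gives the second inequality in \eqref{eq-General}. \qed

\end{document}
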